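# Pseudogap at Unitarity in a Bose-Fermi Mixture with Heavy Bosons: Exact Single-particle Spectrum in the Normal State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Fermi single-particle spectrum of a resonant Bose-Fermi mixture without a diagrammatic approximation, in the limit of heavy bosons. We use the two-channel model and take $m_{\rm F}/m_{\rm B}\to0$ at fixed Feshbach coupling $g$, which corresponds to a narrow resonance. At and above the Bose-Einstein condensation temperature $T_{\rm BEC}$, we prove that the spectral weight converges to two sharp branches, with a power-law error bound above $T_{\rm BEC}$. Their coupling $\Delta=g\sqrt{n_{\rm B}}$ is set by the total density of Bose atoms, bound or unbound, and needs no condensate. The density of states is obtained in closed form and has a gap at every detuning. At unitarity and $T_{\rm BEC}$, the Fermi level lies in this gap whenever $(3-\sqrt2)/7<n_{\rm F}/n_{\rm B}<1$ and $\Delta$ exceeds the molecular Fermi energy. The pseudogap is therefore not confined to the strong-coupling side, as it is in $T$-matrix calculations for equal masses. We also derive an inequality, valid for all masses and temperatures, that limits the size of any dip.

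## 1. Introduction

In a two-component Fermi gas, pairing fluctuations can deplete the density of states at the Fermi level above the superfluid transition [1], and photoemission-type experiments probe this pseudogap [2]. In a Bose-Fermi mixture the pairs are fermions, so the answer need not be the same. Kharga, Inotani, Hanai, and Ohashi [3] studied a broad resonance with equal masses and densities, using an improved $T$-matrix approximation (iTMA). At $T_{\rm BEC}$ they found a spectral peak along the molecular dispersion, but no dip in the density of states at unitarity. A dip appeared only on the strong-coupling side. They left mass imbalance as an open problem.

Here we solve the problem exactly for heavy bosons and a narrow resonance. We obtain the Fermi spectral weight and density of states at every detuning and every $T\ge T_{\rm BEC}$, together with a necessary and sufficient condition for a pseudogap at the Fermi level. This condition can hold at unitarity, and even at negative scattering length, where there is no two-body bound state.

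Earlier calculations of these spectra rest on selected diagrams, including those in the molecular phase [4] and recent work on mass-imbalanced two-dimensional mixtures [5]. The closest work is that of Manabe, Inotani, and Ohashi [6], who extended iTMA to mass and population imbalance. For a boson-rich mixture at $T_{\rm BEC}$, they obtained an approximate two-pole Green's function by neglecting the momenta of the thermal bosons. Two branches also arise from a condensate in the mean-field theory of Powell, Sachdev, and Büchler [7]. In these two cases the coupling is set by the unpaired or the condensed bosons. We know of no earlier proof of a normal-state pseudogap in this system.

The mechanism that we find is the analogue of Hopfield's polariton [8]. It is known for matter waves in a lattice of emitters [9], and related effective-medium theorems exist for static scatterers [10, 11]. The operator that converts a molecule into a boson is familiar from supersymmetric mixtures [12]. Our contribution is to establish this mechanism in the Gibbs state of the full quantum mixture, in which the heavy particles move, obey quantum statistics, and respond to the fermions.

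Section 2 defines the model and derives the thermodynamic estimates. Section 3 states the spectral results and then proves them. We use $\hbar=k_{\rm B}=1$ and $\beta=1/T$.

## 2. Formulation

In a periodic cube of volume $V$, the two-channel Hamiltonian [7] is

$$
H=\sum_{\boldsymbol p}\Big[\varepsilon_{\boldsymbol p}f^\dagger_{\boldsymbol p}f_{\boldsymbol p}+\frac{p^2}{2m_{\rm B}}b^\dagger_{\boldsymbol p}b_{\boldsymbol p}+\Big(\frac{p^2}{2M}+\nu_0\Big)\psi^\dagger_{\boldsymbol p}\psi_{\boldsymbol p}\Big]+H_{\rm c},\tag{1}
$$

$$
H_{\rm c}=g\sum_{\boldsymbol p}\hat\chi_{\boldsymbol p}\big(Q^\dagger_{\boldsymbol p}f_{\boldsymbol p}+f^\dagger_{\boldsymbol p}Q_{\boldsymbol p}\big),\qquad Q_{\boldsymbol p}=\frac1{\sqrt V}\sum_{\boldsymbol q}b^\dagger_{\boldsymbol q}\psi_{\boldsymbol p+\boldsymbol q}.\tag{2}
$$

Here $f$, $b$, and $\psi$ annihilate a Fermi atom, a Bose atom, and a Fermi molecule. We write $\varepsilon_{\boldsymbol p}=p^2/2m_{\rm F}$ and $M=m_{\rm B}+m_{\rm F}$, and take $g>0$. The form factor $\hat\chi$ is the Fourier transform of a smooth radial function $\chi\ge0$ with $\int\chi=1$, vanishing beyond a range $r_0$. As in Ref. 3, intra-species interactions are omitted. The atom numbers $N=N_b+N_\psi$ and $N_{\rm F}=N_f+N_\psi$ are conserved, and $\{Q_{\boldsymbol p},Q^\dagger_{\boldsymbol p}\}=N/V$.

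With the reduced mass $m_{\rm r}$, the physical detuning $\nu$, the scattering length $a_{\rm BF}$, and the width parameter $R^*$ are [13]

$$
\nu=\nu_0-g^2\!\int\!\frac{d^3k}{(2\pi)^3}\frac{2m_{\rm r}\hat\chi_{\boldsymbol k}^2}{k^2},\qquad a_{\rm BF}=-\frac{m_{\rm r}g^2}{2\pi\nu},\qquad R^*=\frac{\pi}{m_{\rm r}^2g^2}.\tag{3}
$$

Unitarity is $\nu=0$, and the weak-coupling side is $\nu>0$.

Averages refer to the Gibbs state of $\mathcal H=H-\mu_{\rm B}N-\mu_{\rm F}N_{\rm F}$. On fermionic operators, define $(X,Y)=\langle\{X^\dagger,Y\}\rangle$, $\|X\|^2=(X,X)$, and $\mathcal LX=[X,H]$. Because the state is stationary, $\mathcal L$ is self-adjoint. The exact spectral weight and density of states are

$$
A_{\rm F}(\boldsymbol p,E)=\big(f_{\boldsymbol p},\delta(E-\mathcal L)f_{\boldsymbol p}\big),\qquad \rho_{\rm F}(E)=\frac1V\sum_{\boldsymbol p}A_{\rm F}(\boldsymbol p,E).\tag{4}
$$

The Fermi level is at $E=\mu_{\rm F}$.

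We take $V\to\infty$ first, and then $m_{\rm F}\to0$ at fixed $m_{\rm B}$, $g$, $\nu$, $\chi$, $T$, and $\mu_{\rm F}$. There are two cases:

- For $T>T_{\rm BEC}$, $\mu_{\rm B}<0$ is fixed.
- For $T=T_{\rm BEC}$, $\mu_{\rm B}\to0^-$ with $|\mu_{\rm B}|/m_{\rm F}\to\infty$.

Thus $T_{\rm BEC}$ means the condensation temperature of the limiting gas. In estimates we set $m_{\rm B}=r_0=1$. Inequalities hold for small $m_{\rm F}$ and sufficiently large $V$, with constants $C$ independent of both. Note that $\nu_0-\nu=O(m_{\rm F})$.

It is useful to label the $N$ heavy particles by positions $\boldsymbol R_j$ and momenta $\boldsymbol P_j=-i\nabla_j$. Each carries a fermionic level $d_j$, which is occupied when the particle is a molecule. Wave functions are invariant under simultaneous permutations of the $\boldsymbol R_j$ and the $d_j$. For a real function $u$, write $u_j(\boldsymbol y)=u(\boldsymbol y-\boldsymbol R_j)$ and $f[u]=\int u(\boldsymbol y)f(\boldsymbol y)d^3y$. Then $Q_{\boldsymbol p}=V^{-1/2}\sum_je^{-i\boldsymbol p\cdot\boldsymbol R_j}d_j$ and $H=K+H_R$, where

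$$
K=\sum_j\alpha_jP_j^2,\qquad H_R=\sum_{\boldsymbol p}\varepsilon_{\boldsymbol p}f^\dagger_{\boldsymbol p}f_{\boldsymbol p}+\sum_j\Big[\nu_0d_j^\dagger d_j+g\big(d_j^\dagger f[\chi_j]+{\rm h.c.}\big)\Big].\tag{5}
$$

Here $\alpha_j=1/2m_{\rm B}-\kappa d_j^\dagger d_j$, with $\kappa=1/2m_{\rm B}-1/2M=O(m_{\rm F})$.

We coarse-grain the heavy particles on the scale $\ell=m_{\rm F}^{-1/4}$. Fix a smooth radial function $v$ supported in the unit ball, with $\int v^4=1$, and set

$$
h(\boldsymbol x)=\ell^{-3}v(\boldsymbol x/\ell)^4,\qquad \bar n(\boldsymbol x)=\sum_jh_j(\boldsymbol x).\tag{6}
$$

The spectral analysis needs three properties of the Gibbs state.

**(i)** The momentum distributions of $b$ and $\psi$, integrated against bounded continuous functions, converge to ideal ones. The fugacities are $z_b=e^{\beta\mu_{\rm B}}$ and $z_\psi=e^{\beta(\mu_{\rm B}+\mu_{\rm F}-\nu)}$. Both $\langle N_f\rangle/V$ and $\langle H_{\rm c}\rangle/V$ are $O(m_{\rm F})$. Hence there is no condensate in the limit, and the limiting atom densities satisfy

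$$
n_{\rm B}-n_{\rm F}=\Big(\frac{m_{\rm B}T}{2\pi}\Big)^{3/2}{\rm Li}_{3/2}(z_b),\qquad n_{\rm F}=-\Big(\frac{m_{\rm B}T}{2\pi}\Big)^{3/2}{\rm Li}_{3/2}(-z_\psi).\tag{7}
$$

Every $0<n_{\rm F}<n_{\rm B}$ and every $T\ge T_{\rm BEC}=(2\pi/m_{\rm B})[(n_{\rm B}-n_{\rm F})/\zeta(3/2)]^{2/3}$ is obtained in this way.

**(ii)** The heavy particles have a bounded fourth moment, $\langle\sum_j(1+P_j^4)\rangle\le CV$.

**(iii)** The density fluctuation $\sigma=\langle|\bar n(\boldsymbol x)-n_{\rm B}|\rangle$ tends to zero. For $T>T_{\rm BEC}$, $\sigma\le Cm_{\rm F}^{3/8}$.

To prove these properties, let $\mathcal K=\sum_{\boldsymbol p}(\varepsilon_{\boldsymbol p}/2+T)f^\dagger_{\boldsymbol p}f_{\boldsymbol p}$. Completing the square for each $\boldsymbol p$ and using $Q^\dagger_{\boldsymbol p}Q_{\boldsymbol p}\le N/V$ gives

$$
\pm H_{\rm c}\le\mathcal K+\frac NV\sum_{\boldsymbol p}\frac{g^2\hat\chi_{\boldsymbol p}^2}{\varepsilon_{\boldsymbol p}/2+T}\le\mathcal K+C_1m_{\rm F}N.\tag{8}
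$$

In particular, the Gibbs state exists when $\mu_{\rm B}<-C_1m_{\rm F}$.

Let $\mathcal H_0$ be the free $b$ and $\psi$ part of $\mathcal H$. For an observable $O$ of the heavy particles, put $\Xi_0[O]={\rm Tr}\,e^{-\beta\mathcal H_0+O}$. Trial states with $N_f=0$ give ${\rm Tr}\,e^{-\beta\mathcal H}\ge\Xi_0[0]$. We combine this with Eq. (8) and the convexity inequality $\langle X\rangle\le\ln{\rm Tr}\,e^{-\beta\mathcal H+X}-\ln{\rm Tr}\,e^{-\beta\mathcal H}$. The result is

$$
\langle O\rangle+\frac\beta2\langle\mathcal K\rangle\le\ln\frac{\Xi_0[O+\beta C_1m_{\rm F}N]}{\Xi_0[0]}+Cm_{\rm F}^{3/2}V.\tag{9}
$$

The last term comes from free light fermions with energies $\varepsilon_{\boldsymbol p}/4-3T/2-\mu_{\rm F}$.

For (i), take $O=\pm t\sum_{\boldsymbol q}a(\boldsymbol q)c^\dagger_{\boldsymbol q}c_{\boldsymbol q}$, with $c=b$ or $\psi$, $|a|\le1$, and $t=\min(\beta|\mu_{\rm B}|/4,m_{\rm F}^{1/2})$. Then $t\to0$ and $m_{\rm F}/t\to0$. By convexity, the logarithm in Eq. (9) is at most the mean of $O+\beta C_1m_{\rm F}N$ in the perturbed ideal gas. The Bose occupations of that gas are bounded by the critical ones, so dominated convergence applies. Dividing by $tV$ and using both signs proves convergence of the momentum distributions. The choice $O=0$ gives $\langle\mathcal K\rangle\le Cm_{\rm F}V$. This bounds $\langle N_f\rangle$ and, through Eq. (8), $\langle H_{\rm c}\rangle$.

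For (ii), we use an energy-entropy argument of the type in Ref. 14. Let $c=b_{\boldsymbol q}$ or $\psi_{\boldsymbol q}$, with free energy level $\xi$ in $\mathcal H_0$. Its occupied spectral weight is

$$
L_c(\omega)=\sum_{a,a'}\pi_a|\langle a'|c|a\rangle|^2\,\delta(\omega-\mathcal E_a+\mathcal E_{a'}),
$$

where $\mathcal E_a$ and $\pi_a$ are the eigenvalues and Gibbs probabilities of $\mathcal H$. This positive measure satisfies

$$
\int L_c=\langle c^\dagger c\rangle,\qquad\int e^{\beta\omega}L_c=\langle cc^\dagger\rangle,\qquad\int\omega L_c=\xi\langle c^\dagger c\rangle+\langle c^\dagger[c,H_{\rm c}]\rangle.\tag{10}
$$

Since $\omega\le\xi/2+Te^{\beta(\omega-\xi/2)}$, we have

$$
\frac\xi2\langle c^\dagger c\rangle+\langle c^\dagger[c,H_{\rm c}]\rangle\le Te^{-\beta\xi/2}\big(1+\langle c^\dagger c\rangle\big).\tag{11}
$$

Multiply by $y(q)=\min(q^2,\Lambda^2)$, and sum over $\boldsymbol q$ and both species. Put $S=\langle\sum_jy(P_j)^2\rangle$. The first term is at least $S/8M-C\langle N\rangle$, and the right-hand side is at most $C(V+\langle N\rangle)$. The second term is $g\langle\sum_jy(P_j)(d_j^\dagger f[\chi_j]+{\rm h.c.})\rangle$, whose modulus is at most $g\|\chi\|_2(\langle N\rangle S)^{1/2}$. Hence $S\le CV$ uniformly in $\Lambda$, which proves (ii).

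For (iii), choose a cubic array of points $\boldsymbol x_a$ with spacing between $2\ell$ and $3\ell$. Let $\mathcal F=\ell^3\sum_a|\bar n(\boldsymbol x_a)-n_{\rm B}|$. Translation invariance gives $\langle\mathcal F\rangle\ge\sigma V/27$. Moreover, $\mathcal F$ is the maximum over signs $\tau_a=\pm1$ of

$$
\mathcal F_\tau=\sum_jU_\tau(\boldsymbol R_j)-n_{\rm B}\!\int U_\tau,\qquad U_\tau(\boldsymbol y)=\ell^3\sum_a\tau_ah(\boldsymbol y-\boldsymbol x_a),\qquad|U_\tau|\le C.
$$

In Eq. (9), take $O=\lambda\mathcal F-\beta sN$, with $0<\lambda\le1$ and $s\ge0$. We use the Golden-Thompson inequality ${\rm Tr}\,e^{X+Y}\le{\rm Tr}\,e^Xe^Y$ [15] and the bound $e^{\lambda\mathcal F}\le\sum_\tau e^{\lambda\mathcal F_\tau}$. The sum has at most $2^{V/\ell^3}$ terms.

Each term is averaged in the ideal gas with Bose chemical potential $\mu_*=\mu_{\rm B}+C_1m_{\rm F}-s$. Let $n_*$ be its density of heavy particles, and let $\mathsf n_b,\mathsf n_\psi$ be its one-body density matrices. With $\mathsf D=e^{\lambda U_\tau}-1$,

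$$
\big\langle e^{\lambda\sum_jU_\tau(\boldsymbol R_j)}\big\rangle_*=\frac{\det(1+\mathsf n_\psi^{1/2}\mathsf D\,\mathsf n_\psi^{1/2})}{\det(1-\mathsf n_b^{1/2}\mathsf D\,\mathsf n_b^{1/2})}.
$$

Here $\mathsf n_b\le T/|\mu_*|$ and ${\rm Tr}\,\mathsf n_b^2\le CV|\mu_*|^{-1/2}$. If $\lambda\le c_0|\mu_*|$ with $c_0$ small, we may use $\ln(1+x)\le x$, and $-\ln(1-x)\le x+x^2$ for $|x|\le1/2$. Bounding the remaining ratio of ideal partition functions by convexity gives

$$
\frac{\lambda\sigma}{27}\le\beta s\Big(\frac{\langle N\rangle}V-n_*\Big)+C\Big[m_{\rm F}+\ell^{-3}+\lambda|n_*-n_{\rm B}|+\lambda^2\big(1+|\mu_*|^{-1/2}\big)\Big].\tag{12}
$$

Above $T_{\rm BEC}$, choose $s=0$ and $\lambda=\ell^{-3/2}$. Since $n_*-n_{\rm B}=O(m_{\rm F})$, we obtain $\sigma\le Cm_{\rm F}^{3/8}$. At $T_{\rm BEC}$, fix a small $s>0$ and take $\lambda=c_0s/2$. In the limit, $n_{\rm B}-n_*=O(s^{1/2})$, so $\limsup\sigma\le Cs^{1/2}$. Letting $s\to0$ proves (iii).

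## 3. Single-particle properties of a mixture with heavy bosons

Define

$$
\Delta=g\sqrt{n_{\rm B}},\qquad E_\pm=\frac{\varepsilon_{\boldsymbol p}+\nu}2\pm\sqrt{\frac{(\varepsilon_{\boldsymbol p}-\nu)^2}4+\Delta^2},\qquad Z_\pm=\frac{\Delta^2}{\Delta^2+(E_\pm-\varepsilon_{\boldsymbol p})^2},\tag{13}
$$

and let $\delta=(\sigma+m_{\rm F}^{1/2})^{1/2}$. By (iii), $\delta\to0$ for all $T\ge T_{\rm BEC}$, and $\delta^2=O(m_{\rm F}^{3/8})$ above $T_{\rm BEC}$.

Our main result is that, for every Lipschitz function $\varphi$,

$$
\Big|\int\varphi(E)A_{\rm F}(\boldsymbol p,E)\,dE-\sum_\pm Z_\pm\varphi(E_\pm)\Big|\le C_\varphi\,\delta.\tag{14}
$$

The bound is uniform for $\varepsilon_{\boldsymbol p}$ in any bounded range. In such a range, the weight at a distance greater than $\eta$ from both branches is at most $C\delta^2/\eta^2$.

With $\mathcal N=m_{\rm F}^{3/2}/(\sqrt2\pi^2)$, the free density of states is $\mathcal N\sqrt E$. The interacting one satisfies

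$$
\frac{\rho_{\rm F}(E)}{\mathcal N}\ \longrightarrow\ \Big[E-\frac{\Delta^2}{E-\nu}\Big]_+^{1/2},\tag{15}
$$

where $[x]_+=\max(x,0)$. Convergence holds after integration against any continuous function of compact support. The limit does not depend on the form factor, and it has a gap

$$
\nu<E<\frac\nu2+\sqrt{\frac{\nu^2}4+\Delta^2}.\tag{16}
$$

For large negative $\nu$, this is the dissociation gap of a molecule. At unitarity it is $0<E<\Delta$, and it remains open for $\nu>0$. At large $\varepsilon_{\boldsymbol p}$, the lower branch approaches the molecular level $\nu$ with weight $\Delta^2/\varepsilon_{\boldsymbol p}^2$. This is the counterpart of the molecular peak in Ref. 3.

To locate the Fermi level, put $\tilde\mu=\mu_{\rm F}-\nu=T\ln(z_\psi/z_b)$. By Eq. (7), $\tilde\mu$ is fixed by the densities and the temperature, independently of $g$ and $\nu$. Equation (16) shows that the Fermi level lies inside the gap if and only if

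$$
\tilde\mu>0\qquad\text{and}\qquad\nu<\frac{\Delta^2}{\tilde\mu}-\tilde\mu.\tag{17}
$$

When $0<\tilde\mu<\Delta$, the pseudogap therefore extends through unitarity to negative scattering lengths. At unitarity the free value $\mathcal N\sqrt{\tilde\mu}$ is nonzero, so the depletion is caused by the interaction.

At $T_{\rm BEC}$ we have $z_b=1$. Since $-{\rm Li}_{3/2}(-1)=(1-2^{-1/2})\zeta(3/2)$, the condition $\tilde\mu>0$ is equivalent to $n_{\rm F}/n_{\rm B}>(3-\sqrt2)/7\simeq0.227$. Also, $\tilde\mu$ is then the chemical potential of an ideal Fermi gas. It is therefore smaller than the molecular Fermi energy $k_{\rm F}^2/2m_{\rm B}$, where $k_{\rm F}=(6\pi^2n_{\rm F})^{1/3}$. Using Eq. (3), sufficient conditions for a pseudogap at unitarity and $T_{\rm BEC}$ are

$$
\frac{3-\sqrt2}7<\frac{n_{\rm F}}{n_{\rm B}}<1,\qquad k_{\rm F}R^*\le\frac2{3\pi}\frac{n_{\rm B}}{n_{\rm F}}\Big(\frac{m_{\rm B}}{m_{\rm r}}\Big)^2.\tag{18}
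$$

The mixture may be arbitrarily close to balance. In our limit, both sides of the second inequality grow as $(m_{\rm B}/m_{\rm F})^2$ with a fixed ratio.

We now prove Eqs. (14) and (15). The idea is to show that $f_{\boldsymbol p}$ and a dressed version of $Q_{\boldsymbol p}$ span a space that is almost invariant under $\mathcal L$. The dressing removes the short-distance cloud around each heavy particle and discards rare dense regions. Throughout, $\varepsilon_{\boldsymbol p}$ is bounded, so $p^2\ell^2\le Cm_{\rm F}^{1/2}$.

Let $w$ be the decaying solution of $-\nabla^2w/2m_{\rm F}=\chi-h$. Both $\chi$ and $h$ are radial with unit integral. Newton's theorem then shows that $w=0$ for $|\boldsymbol x|>\ell$, and that

$$
|w|\le\frac{Cm_{\rm F}}{1+|\boldsymbol x|},\qquad\|w\|_2+\|\nabla w\|_2+\|\nabla^2w\|_2\le Cm_{\rm F}\ell^{1/2}=C\ell^{-7/2}.\tag{19}
$$

The dressed level $\tilde d_j=d_j-gf[w_j]$ obeys the exact identity

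$$
[\tilde d_j,H_R]=\nu_0d_j+gf[h_j]-g^2\sum_k(w*\chi)(\boldsymbol R_j-\boldsymbol R_k)\,d_k.\tag{20}
$$

It thus couples to the Fermi field through the broad function $h$ in place of $\chi$.

Choose a smooth function $0\le\vartheta\le1$ that equals 1 on $[0,2]$ and 0 on $[3,\infty)$. Put $\theta(\boldsymbol x)=\vartheta(\bar n(\boldsymbol x)/n_{\rm B})$, and define

$$
B=\frac1{\sqrt V}\sum_jc_j\tilde d_j,\qquad c_j=\int d^3x\,e^{-i\boldsymbol p\cdot\boldsymbol x}\,\theta(\boldsymbol x)h_j(\boldsymbol x).\tag{21}
$$

We will show that

$$
\|\mathcal Lf_{\boldsymbol p}-\varepsilon_{\boldsymbol p}f_{\boldsymbol p}-gB\|+\|\mathcal LB-\nu B-gn_{\rm B}f_{\boldsymbol p}\|+|(f_{\boldsymbol p},B)|\le C\delta.\tag{22}
$$

Consider first the terms that do not involve $K$. When the coefficients $a_j$ and $Y(\boldsymbol y)$ depend only on the heavy positions, the anticommutation relations give

$$
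\Big\|\sum_ja_jd_j+\int Y(\boldsymbol y)f(\boldsymbol y)d^3y\Big\|^2=\Big\langle\sum_j|a_j|^2+\int|Y|^2\Big\rangle.\tag{23}
$$

Let $t_j=\int\theta h_j\in[0,1]$, so that $|c_j|\le t_j$. For every configuration and every $\boldsymbol y$,

$$
|c_j-t_je^{-i\boldsymbol p\cdot\boldsymbol R_j}|\le p\ell\,t_j,\qquad\sum_j(1-t_j)\le2\!\int|\bar n-n_{\rm B}|,\qquad\sum_{|\boldsymbol R_j-\boldsymbol y|\le2\ell}t_j\le C\ell^3.\tag{24}
$$

The second bound holds because its left side is $\int(1-\theta)\bar n$, and $\theta<1$ requires $\bar n>2n_{\rm B}$. The third follows from $\theta\bar n\le3n_{\rm B}$.

Write $B=B_0-gB_1$, with $B_0=V^{-1/2}\sum_jc_jd_j$ and $B_1=V^{-1/2}\sum_jc_jf[w_j]$. Equations (19), (23), and (24) give

$$
\|Q_{\boldsymbol p}-B_0\|^2\le4\sigma+Cp^2\ell^2,\qquad\|B_1\|\le Cm_{\rm F}\ell^3=Cm_{\rm F}^{1/4}.
$$

We also have $\mathcal Lf_{\boldsymbol p}=\varepsilon_{\boldsymbol p}f_{\boldsymbol p}+g\hat\chi_{\boldsymbol p}Q_{\boldsymbol p}$, $\hat\chi_{\boldsymbol p}=1+O(p^2)$, and $(f_{\boldsymbol p},B_0)=0$. These facts bound the first and third terms of Eq. (22).

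Next, insert Eq. (20) into $[B,H_R]$. Its first term gives $\nu_0B_0$, which differs from $\nu B$ by at most $C\delta$ in norm. Its last term has norm at most $Cm_{\rm F}\ell^3$, by the same estimate as for $B_1$. Its middle term gives $gV^{-1/2}\int Yf$, with $Y=\sum_jc_jh_j$.

To estimate $Y$, put $Y_0=\sum_jt_jh_j$. From Eq. (24),

$$
0\le Y_0\le C,\qquad|Y-e^{-i\boldsymbol p\cdot\boldsymbol y}Y_0|\le2p\ell Y_0,\qquad\int|Y_0-n_{\rm B}|\le3\!\int|\bar n-n_{\rm B}|.
$$

Therefore $V^{-1}\int\langle|Y-n_{\rm B}e^{-i\boldsymbol p\cdot\boldsymbol y}|^2\rangle\le C(\sigma+p^2\ell^2)$, and

$$
\|[B,H_R]-\nu B-gn_{\rm B}f_{\boldsymbol p}\|\le C\delta.\tag{25}
$$

It remains to control the motion of the heavy particles. Write

$$
[B,K]=\frac1{\sqrt V}\int d^3x\,e^{-i\boldsymbol p\cdot\boldsymbol x}J(\boldsymbol x),\qquad J(\boldsymbol x)=[\theta D_0-g\theta D_1,K],
$$

where $D_0=\sum_jh_jd_j$ and $D_1=\sum_jh_jf[w_j]$. The prefactors $\theta$ and $h_j$ are evaluated at $\boldsymbol x$. The operator $J(\boldsymbol x)$ is fermionic and involves only fields within $2\ell$ of $\boldsymbol x$. Hence $(J(\boldsymbol x),J(\boldsymbol x'))=0$ for $|\boldsymbol x-\boldsymbol x'|>4\ell$. Translation invariance and the Cauchy-Schwarz inequality give

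$$
\|[B,K]\|^2\le C\ell^3\|J(\boldsymbol x)\|^2.\tag{26}
$$

For an eigenstate $\Psi$, let $|\Psi|$ be its fermionic Fock-space norm at fixed heavy positions, and set

$$
W=\sum_{|\boldsymbol R_j-\boldsymbol x|\le\ell}\big(|\Psi|^2+|\nabla_j\Psi|^2+|\nabla_j^2\Psi|^2\big).
$$

By (ii) and translation invariance, the thermal average $\overline W$ of its integral over positions is at most $C\ell^3$. The fourth power in Eq. (6) ensures that

$$
h_j^{1/2}\le C\ell^{-3/2},\qquad|\nabla_jh_j|+|\nabla_j^2h_j|+|\nabla_j\theta|+|\nabla_j^2\theta|\le C\ell^{-5/2}h_j^{1/2}.\tag{27}
$$

Also, $\theta$ and its derivatives vanish unless $\sum_jh_j\le3n_{\rm B}$.

We split $J=\theta[D_0,K]+[\theta,K]D_0-g[\theta D_1,K]$. The operator $-J^\dagger$ has the same form, with $D_0^\dagger$ and $D_1^\dagger$ in place of $D_0$ and $D_1$. Each estimate below covers both operators.

*First term.* We drop $\theta\le1$ and use $[D_0,K]=\sum_j\mathcal T_jd_j$, where $\mathcal T_j=-\kappa h_jP_j^2+[h_j,P_j^2]/2m_{\rm B}$. Terms with different $j$ anticommute, so

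$$
\|[D_0,K]\|^2\le\Big\langle\sum_j\big(\mathcal T_j^\dagger\mathcal T_j+\mathcal T_j\mathcal T_j^\dagger\big)\Big\rangle\le C\big(\ell^{-8}+\kappa^2\ell^{-6}\big)\overline W\le C\ell^{-8}\,\overline W.
$$

*Second term.* Here $[\theta,K]=\sum_j\alpha_j(\nabla_j^2\theta+2\nabla_j\theta\cdot\nabla_j)$. Where this is nonzero, the operator norm of $D_0$ is $(\sum_jh_j^2)^{1/2}\le C\ell^{-3/2}$. That of $\nabla_jD_0$ obeys the same bound. Thus

$$
\big|[\theta,K]D_0\Psi\big|\le C\ell^{-4}\sum_jh_j^{1/2}\big(|\Psi|+|\nabla_j\Psi|\big)\le C\ell^{-4}W^{1/2}.
$$

*Third term.* The operator $\theta D_1$ commutes with every $\alpha_j$. By Eqs. (19) and (27), $\nabla_j(\theta D_1)$ and $\nabla_j^2(\theta D_1)$ have operator norms at most $C\ell^{-5}h_j^{1/2}$. The preceding argument then gives $|[\theta D_1,K]\Psi|\le C\ell^{-5}W^{1/2}$.

Altogether, $\|J\|^2\le C\ell^{-5}$. Equation (26) gives $\|[B,K]\|^2\le C\ell^{-2}=Cm_{\rm F}^{1/2}$, which with Eq. (25) completes the proof of Eq. (22).

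Now let $(u_\pm,v_\pm)$ be the real orthonormal eigenvectors of

$$
\begin{pmatrix}\varepsilon_{\boldsymbol p}&\Delta\\ \Delta&\nu\end{pmatrix}.
$$

Their eigenvalues are $E_\pm$, and $u_\pm^2=Z_\pm$. The operators $X_\pm=u_\pm f_{\boldsymbol p}+v_\pm B/\sqrt{n_{\rm B}}$ satisfy

$$
f_{\boldsymbol p}=\sum_\pm u_\pm X_\pm,\qquad\|(\mathcal L-E_\pm)X_\pm\|\le C\delta,\qquad(f_{\boldsymbol p},X_\pm)=u_\pm+O(\delta).\tag{28}
$$

By the spectral theorem, $\|[\varphi(\mathcal L)-\varphi(E_\pm)]X_\pm\|\le C_\varphi\delta$. Substitution in $(f_{\boldsymbol p},\varphi(\mathcal L)f_{\boldsymbol p})$ proves Eq. (14). The spectral projection on energies farther than $\eta$ from both $E_\pm$ maps each $X_\pm$ to a vector of norm at most $C\delta/\eta$. This proves the bound stated below Eq. (14).

To sum over momenta, we use the exact sum rule

$$
\int(E-\varepsilon_{\boldsymbol p})^2A_{\rm F}(\boldsymbol p,E)\,dE=g^2\hat\chi_{\boldsymbol p}^2\,\frac{\langle N\rangle}V\le C.\tag{29}
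$$

At large $\varepsilon_{\boldsymbol p}$, the weight in a fixed energy window is therefore at most $C/\varepsilon_{\boldsymbol p}^2$. Since $V^{-1}\sum_{\boldsymbol p}\to\mathcal N\int\sqrt\varepsilon\,d\varepsilon$, energies $\varepsilon>\varepsilon_0$ contribute at most $C\varepsilon_0^{-1/2}$ to $\rho_{\rm F}/\mathcal N$ in that window. For $\varepsilon\le\varepsilon_0$, we apply Eq. (14) and the identity

$$
\sum_\pm Z_\pm\,\delta(E-E_\pm)=\delta\Big(E-\frac{\Delta^2}{E-\nu}-\varepsilon\Big).
$$

Letting $\varepsilon_0\to\infty$ proves Eq. (15).

The heavy components behave differently. Put $\Phi(x)=e^x-1-x$, which is positive except at $x=0$. For $c=b$ (upper sign) or $c=\psi$ (lower sign), Eq. (10) gives

$$
\sum_{\boldsymbol q}\int\Phi\big(\beta(\omega-\xi_{\boldsymbol q})\big)L_{c_{\boldsymbol q}}(\omega)\,d\omega=\sum_{\boldsymbol q}\Big[e^{-\beta\xi_{\boldsymbol q}}-\big(1\mp e^{-\beta\xi_{\boldsymbol q}}\big)\langle c^\dagger_{\boldsymbol q}c_{\boldsymbol q}\rangle\Big]-\frac\beta2\langle H_{\rm c}\rangle.\tag{30}
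$$

By (i), the right-hand side divided by $V$ tends to zero. The occupied weights of bosons and molecules thus concentrate on their free dispersions. The pseudogap belongs to the Fermi atoms alone.

It is instructive to compare these results with Ref. 3. With the scattering matrix replaced by a molecular pole of residue $g^2$, the self-energy used there takes the form

$$
\Sigma_{\rm F}(\boldsymbol p,E)=\frac{g^2}V\sum_{\boldsymbol q}\frac{\langle b^\dagger_{\boldsymbol q}b_{\boldsymbol q}\rangle+\langle\psi^\dagger_{\boldsymbol p+\boldsymbol q}\psi_{\boldsymbol p+\boldsymbol q}\rangle}{E-\nu-(\boldsymbol p+\boldsymbol q)^2/2M+q^2/2m_{\rm B}}.\tag{31}
$$

For equal masses, the two terms in the numerator produce a molecular peak and a broad hole-like structure, and both fade on heating [3]. For light fermions, $p=O(m_{\rm F}^{1/2})$ and the denominator becomes independent of $\boldsymbol q$. The two terms then merge into $\Delta^2/(E-\nu)$, whose strength is fixed by a conserved density. Equation (14) proves that no other contribution survives. At fixed $n_{\rm B}$, heating moves the Fermi level but leaves the gap (16) unchanged.

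Finally, we give a bound for arbitrary masses, in any stationary state. Let $z=E+i\eta$, $G=(f_{\boldsymbol p},(z-\mathcal L)^{-1}f_{\boldsymbol p})$, and $G_0=1/(z-\varepsilon_{\boldsymbol p})$. Using the equation of motion twice, with $(f_{\boldsymbol p},Q_{\boldsymbol p})=0$, gives

$$
G-G_0=g^2\hat\chi_{\boldsymbol p}^2\,G_0^2\,\big(Q_{\boldsymbol p},(z-\mathcal L)^{-1}Q_{\boldsymbol p}\big).
$$

The last factor is at most $\langle N\rangle/(V\eta)$ in modulus, while $|\hat\chi_{\boldsymbol p}|\le1$ and $|G_0|^2=-{\rm Im}\,G_0/\eta$. Let $\rho^\eta_{\rm F}$ and $\rho^\eta_0$ be the interacting and free densities of states, smoothed by a Lorentzian of half-width $\eta$. With $\Delta^2=g^2\langle N\rangle/V$, summation over $\boldsymbol p$ gives

$$
\Big|\frac{\rho^\eta_{\rm F}(E)}{\rho^\eta_0(E)}-1\Big|\le\frac{\Delta^2}{\eta^2}.\tag{32}
$$

For equal masses and densities, $\Delta^2/\varepsilon_{\rm F}^2=8/(3\pi k_{\rm F}R^*)$, where $\varepsilon_{\rm F}=k_{\rm F}^2/2m_{\rm F}$. When $k_{\rm F}R^*\gg1$, Eq. (32) excludes a dip on the scale $\varepsilon_{\rm F}$. This is a rigorous narrow-resonance counterpart of the finding in Ref. 3. Heavy bosons escape this conclusion because $T_{\rm BEC}$ and the molecular Fermi energy are smaller by a factor of order $m_{\rm F}/m_{\rm B}$, so that $\Delta$ can exceed both.

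## 4. Summary

We have derived the exact Fermi spectral weight and density of states of a resonant Bose-Fermi mixture with heavy bosons, for $T\ge T_{\rm BEC}$. Bound and unbound Bose atoms together form a resonant medium for the light fermions, and open a gap without condensing. Equation (17) determines when the Fermi level lies in this gap. It shows that a pseudogap can occur at unitarity and on the weak-coupling side. Equation (32) limits any dip for arbitrary masses.

The pseudogap result concerns a narrow resonance and $n_{\rm F}<n_{\rm B}$. It therefore does not contradict the equal-mass, broad-resonance calculation of Ref. 3, for which an exact treatment remains open. We have not analyzed exact population balance, or the window $|\mu_{\rm B}|=O(m_{\rm F})$ in which interactions may shift the transition or change its order. Our error exponents are not optimized, and we claim no numerical accuracy at a particular mass ratio. For $^6$Li-$^{133}$Cs, the upper bound on $k_{\rm F}R^*$ in Eq. (18) is of order $10^2$, which suggests that photoemission near a narrow resonance could test the prediction.
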